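\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qu}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\Int}{Int}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Triviality of the centralizer is not a Borel property of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bonatti, Crovisier and Wilkinson asked whether the diffeomorphisms with trivial centralizer form a Borel set. We prove that they do not. On every closed connected manifold $M$ of dimension at least two, and for every $1\le r\le\infty$, this set is complete coanalytic in $\Diff^r(M)$. The proof controls a commuting map through its rotation numbers on a Cantor set of invariant hypersurfaces. The same mechanism shows that a smooth area-preserving surface diffeomorphism with a non-degenerate elliptic fixed point commutes with uncountably many area-preserving homeomorphisms.
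\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected smooth manifold. Let $r$ be a positive integer or $\infty$, and let $\Diff^r(M)$ be the Polish group of $C^r$ diffeomorphisms of $M$. The centralizer of $f\in\Diff^r(M)$ is
\[
Z^r(f)=\{g\in\Diff^r(M): fg=gf\}.
\]
It is called \emph{trivial} if it consists of the powers of $f$. We write $\Triv^r(M)$ for the set of diffeomorphisms with trivial centralizer. Smale's twelfth problem \cite{Smale} concerns the size of this set. Bonatti--Crovisier--Wilkinson \cite{BCW} proved that $\Triv^1(M)$ is residual. They had to work with the Lipschitz centralizer, since they did not know whether $\Triv^1(M)$ is a $G_\delta$ set, and they raised the following question \cite[\S1.2, Question 2]{BCW}.

\begin{qu}\label{problem}
Is the set of diffeomorphisms with trivial centralizer a Borel set?
\end{qu}

The definition of $\Triv^r(M)$ quantifies over all $g\in \Diff^r(M)$, so the set is coanalytic. Problem \ref{problem} asks whether this quantifier can be replaced by countably many open and closed conditions on $f$. Our main result says that it cannot.

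\begin{thm}\label{main}
Let $\dim M\ge2$ and $1\le r\le\infty$. Then $\Triv^r(M)$ is complete coanalytic in $\Diff^r(M)$. In particular, it is not a Borel set. More precisely, there is a continuous map $T\mapsto f_T$ from the space of trees on $\N$ to $\Diff^\infty(M)$ such that $Z^r(f_T)$ is trivial if and only if $T$ has no infinite branch.
\end{thm}

The case $M=S^1$ is not covered, because our construction needs a direction transverse to the rotation.

The extra symmetries of $f_T$ look like a devil's staircase: they agree with different powers of $f_T$ on different gaps of a Cantor set of hypersurfaces. If we only ask for continuity, such symmetries occur robustly. Call a fixed point of a smooth area-preserving surface diffeomorphism \emph{non-degenerate elliptic} if its eigenvalues lie on the unit circle, are not roots of unity of order at most $4$, and its first Birkhoff coefficient is non-zero.

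\begin{thm}\label{area}
Let $f$ be a smooth area-preserving diffeomorphism of a closed surface with a non-degenerate elliptic fixed point. Then the centralizer of $f$ in the group of area-preserving homeomorphisms contains a copy of $\Z^{\N}$.
\end{thm}

The hypothesis holds on a non-empty $C^\infty$-open set. So the topological centralizer of a smooth area-preserving surface diffeomorphism is not generically trivial, and not even generically countable.

\para{Previous work}
Kopell \cite{Kopell} showed that $\Triv^r(S^1)$ contains an open dense set for $r\ge2$. Palis--Yoccoz \cite{PY} and Rocha--Varandas \cite{RV} obtained triviality results under hyperbolicity assumptions. Bonatti--Crovisier--Vago--Wilkinson \cite{BCVW} showed that $\Triv^1(M)$ contains no open dense set. Yoccoz \cite{Yoccoz} studied centralizers of circle diffeomorphisms with irrational rotation number, and constructed examples where the centralizer is trivial. For recent work on topological centralizers, see Petkovi\'c \cite{Pet}.

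The closest result to Theorem \ref{main} is due to Foreman--Rudolph--Weiss \cite{FRW}. They proved that the ergodic measure-preserving transformations with trivial centralizer do not form a Borel set. Foreman--Weiss \cite{FW} and Foreman--Gorodetski \cite{FG} proved non-Borel results for measurable and topological conjugacy of diffeomorphisms. In all these results the commuting or conjugating map is only measurable or continuous. In Problem \ref{problem} it must be as smooth as $f$, and to our knowledge the problem was open for every $M$ and every $r$.

\para{Ingredients of the paper}
The guiding idea comes from the work of Chen--Markovic \cite{CM} on the Torelli group. To control the centralizer of an annulus homeomorphism, they cut the annulus into level sets of the rotation number. The centralizer preserves these sets, the periodic levels separate the irrational ones, and on an irrational level the centralizer is reduced to a group of rotations. They use this to show that a centralizer is too small to satisfy a certain relation. We use none of their theorems, but we build maps for which this picture determines the centralizer exactly. The other ingredients are:
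\begin{enumerate}
\item the linearity of $C^1$ maps that commute with a conformal contraction, used in the manner of \cite{Kopell,PY};
\item successive rational approximations with fast-growing denominators, as in Anosov--Katok \cite{AK};
\item a reduction from ill-founded trees, as in \cite{FRW}.
\end{enumerate}
Around each chosen periodic level we insert rigid dynamics, which forces a commuting map $g$ to equal a power of $f$ there. The exponent cannot change across an isolated irrational level, but it can change along a Cantor set of levels. Such a change has a cost in the derivatives of $g$, which we read off from rotation numbers. We arrange that the cost tends to zero exactly along the infinite branches of a given tree.

\section{Rotation numbers on annuli and collars}
This section fixes notation and collects three elementary lemmas. It ends with the proof of Theorem \ref{area}, which shows the staircase in its simplest form. We write $\T=\R/\Z$, and $\|t\|$ for the distance from $t$ to $\Z$.

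\subsection{Twist maps of a collar}
Let $d=\dim M\ge 2$. Let $Q$ be a point if $d=2$, and let $Q=S^{d-2}$ if $d\ge3$. The connected manifold $\Sigma=\T\times Q$ embeds in $\R^d$ as a hypersurface: it is a circle, or the boundary of a tubular neighborhood of a circle. We place it in a chart of $M$ and fix a collar
\[
\Sigma\times[-1,2]\subset M
\]
with coordinates $(\theta,z,x)$. The complement of $\Sigma\times(0,1)$ has two components. They are compact manifolds $V_-$ and $V_+$, with boundaries $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$.

Let $\rho:[-1,2]\to\R$ be a $C^r$ function that is an integer near each end. The \emph{twist map} $H_\rho$ is the identity outside the collar, and on the collar
\[
H_\rho(\theta,z,x)=(\theta+\rho(x),z,x).
\]
Thus $\rho(x)$ is the rotation number of $H_\rho$ on the level $\Sigma\times\{x\}$. We measure $C^j$ distances between maps by using a finite atlas and an embedding of $M$ in a Euclidean space.

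\begin{lem}[Gluing]\label{glue}
Let $V_1,V_2,\dots$ be compact codimension zero submanifolds of $M$ with disjoint interiors, each preserved by $G\in\Diff^r(M)$. Let $g_i$ be a $C^r$ diffeomorphism of $V_i$ with the same $r$-jets as $G$ along $\partial V_i$. Suppose that $\|g_i-G\|_{C^j(V_i)}\to0$ for each finite $j\le r$. Then the map $g$ that equals $g_i$ on $V_i$ and $G$ elsewhere is a $C^r$ diffeomorphism. It has the same $r$-jets as $G$ outside $\bigcup\Int V_i$.
\end{lem}
\begin{proof}
The differences $g_i-G$, extended by zero, are $C^r$ maps whose jets vanish outside the disjoint open sets $\Int V_i$. So their sum converges in $C^j$ for each finite $j\le r$. The resulting map $g$ is a bijection, and its derivative is invertible everywhere.
\end{proof}

\subsection{Rational approximation}
All fractions have positive denominators.

\begin{lem}\label{best}
Let $p/q$ be a reduced fraction and let $\Lambda\ge0$. If $\alpha$ is close enough to $p/q$, then $\|j\alpha\|\ge|q\alpha-p|$ for all integers $j$ with $0<|j|\le\Lambda$.
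\end{lem}
\begin{proof}
Let $\alpha\to p/q$. If $q\nmid j$, then $\|j\alpha\|\to\|jp/q\|\ge1/q$. If $j=mq$, then eventually $\|j\alpha\|=|m|\,|q\alpha-p|$.
\end{proof}

\begin{lem}[Splitting]\label{split}
Let $p/q$ be reduced, let $\alpha$ be irrational, and let $\varepsilon>0$. There are distinct reduced fractions $p_1/q_1$ and $p_2/q_2$, at distance less than $\varepsilon$ from $\alpha$, such that
\[
(q_2,p_2)-(q_1,p_1)=(q,p)\qquad\text{and}\qquad q_1\left|\frac{p_2}{q_2}-\frac{p_1}{q_1}\right|<2|q\alpha-p|.
\]
\end{lem}
\begin{proof}
Complete $v=(q,p)$ to a basis $v,v^*$ of $\Z^2$, and write $(1,\alpha)=\xi v+\eta v^*$. Since $\alpha$ is irrational, $\eta\ne0$. Let $b$ be an integer with the sign of $\eta$ such that $|b|$ is a large prime. Choose an integer $a$ within $2$ of $b\xi/\eta$ such that $b$ divides neither $a$ nor $a+1$. Put
\[
(q_1,p_1)=av+bv^*,\qquad (q_2,p_2)=(a+1)v+bv^*.
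\]
These vectors are primitive and not parallel. They stay at bounded distance from $(b/\eta)(1,\alpha)$. So $q_i\to+\infty$ and $p_i/q_i\to\alpha$ as $|b|\to\infty$. Finally,
\[
q_1\left|\frac{p_2}{q_2}-\frac{p_1}{q_1}\right|=\frac{q_1}{q_2}\left|p-q\frac{p_1}{q_1}\right|\longrightarrow|q\alpha-p|>0.\qedhere
\]
\end{proof}

\subsection{Staircases near an elliptic point}
We use Moser's invariant curve theorem \cite{Moser}, in the form due to Lazutkin and P\"oschel \cite{Laz,Pos}.

\begin{thm}[Invariant curves]\label{KAM}
Let $o$ be a non-degenerate elliptic fixed point of a smooth area-preserving diffeomorphism $f$. Every punctured neighborhood of $o$ contains a closed annulus $A$ around $o$ with the following property. There are continuous coordinates $(\theta,x)\in\T\times[0,1]$ on $A$, a Cantor set $C\subset[0,1]$ containing $0$ and $1$, and a continuous function $\alpha:C\to\R\setminus\mathbb{Q}$, such that
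\[
f(\theta,x)=(\theta+\alpha(x),x)\qquad\text{for all } x\in C.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{area}]
Fix such an annulus $A$, and measure distances in the coordinates $(\theta,x)$. Every sub-annulus bounded by two levels of $C$ is $f$-invariant.

A \emph{step map} is given by cuts $c_1<\dots<c_m$ in $C\cap(0,1)$ and integers $k_0,\dots,k_m$. It equals $f^{k_i}$ for $c_i\le x<c_{i+1}$, it equals $f^{k_0}$ before the first cut, and it equals $f^{k_m}$ from the last cut on. A step map is an area-preserving bijection of $A$ that commutes with $f$. Its \emph{defect} is $\max_i\|(k_i-k_{i-1})\alpha(c_i)\|$. The defect bounds the oscillation of the map, and of its inverse, at every point.

\begin{claim}
Let $g$ be a step map with defect less than $\delta$, and let $\varepsilon>0$. There is a step map $g'$ with defect less than $\varepsilon$ such that $g'^{\pm1}$ is uniformly within $\delta$ of $g^{\pm1}$. We may require $g'=g$ outside any given neighborhood of the cuts of $g$.
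\end{claim}

To see this, take a cut $c$ with exponents $k$ and $k'$ on its two sides. Join $k\alpha(c)$ to $k'\alpha(c)$ by an arc $J\subset\T$ of length less than $\delta$. Since $\alpha(c)$ is irrational, there are integers $k=j_0,j_1,\dots,j_l=k'$ such that the points $j_i\alpha(c)$ lie in $J$ and consecutive ones are less than $\varepsilon$ apart. Replace $c$ by $l$ cuts in $C$ very close to $c$, and use the exponents $j_0,\dots,j_l$ in this order. Near the level $c$, each $f^{\pm j_i}$ is as close as we wish to the rotation by $\pm j_i\alpha(c)$. Together with the continuity of $\alpha$, this proves the claim.

Start with a step map $g_0$ with exponents $0,1,0$, whose two cuts lie on opposite sides of a point $c_*\in C$. The claim gives step maps $g_n$ with defect less than $2^{-n}$, such that $g_n$ and $g_n^{-1}$ converge uniformly. We keep all modifications away from the levels $0$, $c_*$ and $1$. The two limits are continuous, so they are mutually inverse homeomorphisms. The limit $g_A$ preserves area, commutes with $f$, and is the identity on $\partial A$. It has infinite order, because it rotates the level $c_*$ by $\alpha(c_*)$.

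Now choose disjoint annuli $A_1,A_2,\dots$ as in Theorem \ref{KAM} that converge to $o$. For any integers $n_i$, take $g_{A_i}^{n_i}$ on $A_i$ and the identity elsewhere. This is a homeomorphism, since the diameters of the $A_i$ tend to zero. We obtain an embedding of $\Z^\N$ in the centralizer.
\end{proof}

\section{Rigid blocks and trees}

\subsection{Rigid blocks}
Let $\rho$ be smooth and equal to zero on $[-1,-\frac12]\cup[\frac32,2]$.

\begin{defn}
A \emph{block} for $H_\rho$ is one of the manifolds $V_-$, $V_+$ or $\Sigma\times P$. Here $P\subset[0,1]$ is a compact interval, and $\rho$ is constant and rational on the middle third of $P$. In every case we require $\rho$ to be irrational on the boundary of the block.
\end{defn}

For a hyperbolic attracting orbit of $f$ with period $q$, define its \emph{rate} to be $-\frac1q\log|\det Df^q|$, computed at a point of the orbit. The rate is positive, and it is invariant under $C^1$ conjugacy.

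\begin{thm}\label{rigid}
Let $V$ be a block for $H_\rho$. There are smooth diffeomorphisms $f_V$ of $V$, arbitrarily $C^\infty$-close to $H_\rho|_V$ and tangent to it to infinite order along $\partial V$, with the following properties.
\begin{enumerate}
\item The map $f_V$ has exactly one hyperbolic attracting periodic orbit $O_V$. Its rate can be taken as small as we wish.
\item Suppose that $f\in\Diff^1(M)$ extends $f_V$, and that $g\in Z^1(f)$ preserves $O_V$. Then $g|_V=f^k|_V$ for some $k\in\Z$.
\end{enumerate}
\end{thm}

The proof is independent of the rest of the argument, and we give it in Section \ref{sinks}.

\subsection{Trees}
A \emph{tree} is a set of finite sequences of natural numbers that contains the empty sequence and is closed under taking initial segments. We write $|s|$ for the length of a sequence $s$. Trees form a compact metrizable space, in which two trees are close if they agree on a large finite set of sequences.

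\begin{thm}[{\cite[Theorem 27.1]{Kechris}}]\label{WF}
The set of trees with an infinite branch is complete analytic. Equivalently, the set of trees with no infinite branch is complete coanalytic. Neither set is Borel.
\end{thm}

Fix a list $t_0,t_1,t_2,\dots$ in which every non-empty finite sequence occurs infinitely often. For a finite sequence $s$, put
\[
\nu(s)=\min(r,|s|+1).
\]

\section{The diffeomorphism associated to a tree}\label{construction}
We now fix $r$ and a tree $T$, and construct $f_T$. Let $\chi:[0,1]\to[0,1]$ be a smooth non-decreasing function that equals $0$ near $0$ and $1$ near $1$. Put $c_j=18^j\max_{0\le i\le j}\|\chi^{(i)}\|_\infty$.

\subsection{Layers}
We define $4^n$ \emph{layers} of depth $n$ for each $n\ge0$. A layer $L$ consists of:
\begin{itemize}
\item a compact interval $I_L\subset[0,1]$, of length $\ell_L$;
\item a \emph{state} $s_L\in T$;
\item a reduced fraction $p_L/q_L$ and an irrational number $\alpha_L$;
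\item a positive integer $B_L$.
\end{itemize}
We set $D_L=|q_L\alpha_L-p_L|$. The layer of depth $0$ has interval $[0,1]$, the empty state, the fraction $0/1$, an arbitrary irrational number $\alpha_L$, and $B_L=1$. Every layer of positive depth will satisfy
\begin{equation}\label{width}
\ell_L^{\,\nu(s_L)}=(|s_L|+1)\,D_L .
\end{equation}

Given a layer $L$ of depth $n$, we define its four \emph{children} $L_1,\dots,L_4$. Put
\[
\varepsilon_L=\frac{2^{-n-1}\,\ell_L^{\,n}}{c_nB_L}.
\]
Apply Lemma \ref{split} to $p_L/q_L$, $\alpha_L$ and $\varepsilon_L$, to get fractions $p_1/q_1$ and $p_2/q_2$. Give the fraction $p_1/q_1$ to $L_1$ and $L_3$, and give $p_2/q_2$ to $L_2$ and $L_4$. Put $B_{L_i}=B_L+q_1$. Let $\tau_L>0$ be half the smallest distance between two of the three numbers $\alpha_L$, $p_1/q_1$ and $p_2/q_2$.

The children $L_1$ and $L_2$ have state $s_L$. The children $L_3$ and $L_4$ have state $t_n$ if $t_n$ lies in $T$ and extends $s_L$ by exactly one term. Otherwise they have state $s_L$.

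Next choose each irrational number $\alpha_{L_i}$ so close to the fraction of $L_i$ that the following hold.
\begin{enumerate}
\item[(a)] We have $|\alpha_{L_i}-\alpha_L|<\varepsilon_L$, and consecutive terms of the list
\begin{equation}\label{list}
\alpha_L,\ \alpha_{L_1},\ \alpha_{L_2},\ \alpha_{L_3},\ \alpha_{L_4},\ \alpha_L
\end{equation}
differ by at least $\tau_L$.
\item[(b)] We have $q_1|\alpha_{L_2}-\alpha_{L_1}|<2D_L$ and $q_1|\alpha_{L_4}-\alpha_{L_3}|<2D_L$.
\item[(c)] We have $\|j\alpha_{L_i}\|\ge D_{L_i}$ for all integers $j$ with $0<|j|\le n/\tau_L$.
\item[(d)] The length $\ell_{L_i}$ defined by \eqref{width} is less than $\ell_L/30$.
\end{enumerate}
Lemmas \ref{best} and \ref{split} show that this is possible. Finally, center $I_{L_1},\dots,I_{L_4}$, from left to right, at the four points that divide $I_L$ into five equal parts.

The closure of $I_L\setminus\bigcup I_{L_i}$ consists of five intervals $P_0,\dots,P_4$, each of length at least $\ell_L/6$. We call them the \emph{pieces} of $L$, and say that they have depth $n$. By (d), the union of all pieces of all depths is dense in $[0,1]$.

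\subsection{The rotation function}
On $[-1,0]\cup[1,2]$, fix a smooth function $\rho$ that vanishes on $[-1,-\frac12]\cup[\frac32,2]$. Near $0$ and $1$, let it equal the irrational number of the layer of depth $0$.

Let $P_i$ be a piece of a layer $L$ of depth $n$. Let $\beta^-$ and $\beta^+$ be the corresponding consecutive terms of \eqref{list}, and choose a rational number $\gamma$ between them. Define $\rho$ on $P_i$ as follows. It goes from $\beta^-$ to $\gamma$ on the first third, equals $\gamma$ on the middle third, and goes from $\gamma$ to $\beta^+$ on the last third. Both transitions are rescaled copies of $\chi$. Then
\begin{equation}\label{profile}
|\rho^{(j)}|\le c_j\,|\beta^+-\beta^-|\,\ell_L^{-j}\quad\text{on }P_i,\qquad j\ge1.
\end{equation}
By (a) and the choice of $\varepsilon_L$, it follows that
\begin{equation}\label{small}
|\rho-\alpha_L|\le 2^{-n}\quad\text{and}\quad B_L\,|\rho^{(j)}|\le2^{-n}\quad\text{on }P_i,\qquad 1\le j\le n.
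\end{equation}

Let $\rho_n$ equal $\alpha_L$ on each layer $L$ of depth $n$, and equal $\rho$ elsewhere. This function is smooth. The difference $\rho_{n+1}-\rho_n$ and its first $n$ derivatives are bounded by $2^{-n}$. So $\rho_n$ converges to a smooth function on $[-1,2]$, which we again call $\rho$.

From now on, the \emph{blocks} are $V_-$, $V_+$ and the sets $\Sigma\times P$, where $P$ is a piece. Their union is dense in $M$. Inside a block, near each boundary component, $H_\rho$ is a rigid irrational rotation.

\subsection{The map $f_T$}
We apply Theorem \ref{rigid} to the blocks one at a time, starting with $V_\pm$ and continuing in order of depth. Each time, we choose a rate smaller than all the earlier rates. If $V=\Sigma\times P$, where $P$ is a piece of a layer $L$ of depth $n$, we also require that
\begin{equation}\label{close}
\|f_V^k-H_\rho^k\|_{C^n(V)}\le2^{-n}\qquad\text{for all }|k|\le B_L+q_1,
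\end{equation}
and that the $\theta$-coordinates of $f_V$ and $H_\rho$ differ by less than $1/2$ everywhere on $V$.

Let $f_T$ equal $f_V$ on each block $V$, and equal $H_\rho$ elsewhere. Lemma \ref{glue} shows that $f_T\in\Diff^\infty(M)$.

\begin{prop}\label{continuous}
The choices can be made so that $T\mapsto f_T$ is continuous.
\end{prop}
\begin{proof}
The subdivision of the layers of depth $n$ uses only the earlier data and whether $t_n\in T$. We make each choice by a fixed rule that depends only on this information. If two trees agree on $t_0,\dots,t_n$, they then have the same layers of depth $n+1$, and their diffeomorphisms agree outside these layers. On these layers, \eqref{small} and \eqref{close} show that both diffeomorphisms are $C^j$-close to the same rigid rotations. For fixed $j$, the error tends to zero as $n\to\infty$, uniformly in the trees.
\end{proof}

\section{The proof of Theorem \ref{main}}
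Throughout this section, $f=f_T$.

\subsection{Outline of the proof}
A map $g$ that commutes with $f$ equals a power of $f$ on each block. If $g$ is not globally a power, there is a nested sequence of layers across which the exponent changes. The rotation number of $g$ changes by at least $D_L$ across such a layer $L$, while $g$ is tangent to rigid rotations at both of its ends. By \eqref{width}, the map $g$ can be $C^r$ only if the lengths of the states tend to infinity. This produces an infinite branch of $T$.

Conversely, an infinite branch tells us how to pass a change of exponent from a layer to two of its children, at a cost that tends to zero.

\subsection{Exponents}
Fix $g\in Z^r(f)$.

\begin{lem}\label{exponent}
For each block $V$ there is a unique integer $k$ with $g|_V=f^k|_V$. Two blocks with a common boundary component have the same exponent.
\end{lem}
\begin{proof}
Outside the interiors of the blocks, $f$ preserves the levels and has the same derivative as $H_\rho$. This derivative is unipotent, so $f$ has no hyperbolic periodic point there. Hence the hyperbolic attracting orbits of $f$ are exactly the orbits $O_V$.

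The map $g$ permutes these orbits and preserves their rates. The rates are distinct, so $g$ preserves each $O_V$, and Theorem \ref{rigid} applies. The remaining assertions hold because $f$ is an irrational rotation on each boundary component of a block.
\end{proof}

For a layer $L$, let $k^-(L)$ and $k^+(L)$ be the exponents of the blocks that adjoin $\Sigma\times I_L$ from outside, on the left and on the right. We say that $L$ \emph{jumps} if $k^-(L)\ne k^+(L)$.

\begin{lem}\label{chain}
If $g$ is not a power of $f$, there is an infinite sequence of jumping layers, each a child of the previous one.
\end{lem}
\begin{proof}
By Lemma \ref{exponent}, the first and last pieces of $L$ have exponents $k^-(L)$ and $k^+(L)$. If no child of $L$ jumps, then all five pieces of $L$ have the same exponent, and so $L$ does not jump. Thus every jumping layer has a jumping child.

If no layer jumps, induction on the depth shows that all blocks have the same exponent $k$. Then $g=f^k$ on a dense set, and hence everywhere.
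\end{proof}

\subsection{Trees with no infinite branch}

\begin{prop}\label{wellfounded}
If $T$ has no infinite branch, then $Z^r(f)$ is trivial.
\end{prop}
\begin{proof}
Let $g\in Z^r(f)$. It preserves $V_-$ and $V_+$, so it preserves $\Sigma\times[0,1]$. Fix $z_0\in Q$. Let $\vartheta:[0,1]\to\R$ be a continuous lift of the $\theta$-coordinate of $g(0,z_0,x)$. This function is $C^r$. Put $K=\max|\vartheta'|$.

Let $P=[x^-,x^+]$ be a piece of a layer $L$, with exponent $k$. Along the two boundary components of $\Sigma\times P$, the map $g$ has the jets of rigid rotations. Thus
\begin{equation}\label{ends}
\vartheta(x^\pm)\equiv k\rho(x^\pm)\pmod 1,\qquad \vartheta^{(j)}(x^\pm)=0\quad\text{for all finite }j\text{ with }1\le j\le r.
\end{equation}
On this block, the $\theta$-coordinates of $f$ and $H_\rho$ differ by less than $1/2$. So $f$ has a lift to $\R\times Q\times P$ that translates the two boundary components by $\rho(x^-)$ and $\rho(x^+)$. Its $k$-th power is a lift of $g$. Therefore
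\[
\vartheta(x^+)-\vartheta(x^-)=k\big(\rho(x^+)-\rho(x^-)\big).
\]
By (a), we obtain
\begin{equation}\label{bound}
|k|\le K/\tau_L .
\end{equation}

Suppose that $g$ is not a power of $f$, and take the sequence of layers given by Lemma \ref{chain}. Each state in this sequence equals or extends the previous one. Since $T$ has no infinite branch, the state is eventually a constant $s$. Put $\nu=\nu(s)$, so that $1\le\nu\le r$.

Let $L'$ be a layer of the sequence with state $s$, whose parent $L$ has depth $n\ge2K$. Write $I_{L'}=[y^-,y^+]$ and $j=k^+(L')-k^-(L')$. The two blocks adjoining $L'$ come from pieces of $L$, so \eqref{bound} gives $0<|j|\le n/\tau_L$. By \eqref{ends}, (c) and \eqref{width},
\begin{equation}\label{lower}
|\vartheta(y^+)-\vartheta(y^-)|\ \ge\ \|j\alpha_{L'}\|\ \ge\ D_{L'}\ =\ \frac{\ell_{L'}^{\,\nu}}{|s|+1}.
\end{equation}

On the other hand, the first $\nu$ derivatives of $\vartheta$ vanish at $y^-$, and $\vartheta^{(\nu)}$ is uniformly continuous. Taylor's formula gives
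\[
|\vartheta(y^+)-\vartheta(y^-)|=o(\ell_{L'}^{\,\nu})
\]
as $\ell_{L'}\to0$ along the sequence. This contradicts \eqref{lower}.
\end{proof}

\subsection{Trees with an infinite branch}

\begin{prop}\label{illfounded}
If $T$ has an infinite branch, then $Z^r(f)$ is not trivial.
\end{prop}
\begin{proof}
Let $b$ be an infinite branch, and write $b|e$ for its initial segment of length $e$. Put $e_0=0$. Put $e_{n+1}=e_n+1$ if $t_n=b|(e_n+1)$, and $e_{n+1}=e_n$ otherwise. Every non-empty finite sequence occurs infinitely often among the $t_n$, so $e_n\to\infty$.

\emph{Step 1: the exponents.} We assign a vector $w=(k,m)\in\Z^2$ to each block. We start with $(0,0)$ on $V_-$ and $(1,0)$ on $V_+$. For a layer $L$, let $w^\pm=(k^\pm,m^\pm)$ be the vectors of the two blocks that adjoin it from outside. We maintain the following properties for each layer $L$ of depth $n$.
\begin{itemize}
\item We have $|k^\pm|\le B_L$.
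\item Either $w^+=w^-$, or $w^+-w^-=\kappa\,(q_L,p_L)$ with $\kappa=\pm1$. In the second case we call $L$ \emph{active}.
\item If $L$ is active, then $s_L=b|e_n$.
\end{itemize}
These properties hold at depth $0$.

If $L$ is not active, give the vector $w^-$ to all five of its pieces. If $L$ is active, select the pair of children $L_3,L_4$ when $e_{n+1}>e_n$, and the pair $L_1,L_2$ otherwise. Give $w^-$ to the pieces on the left of the pair, and $w^+$ to the pieces on its right. Give
\[
w^--\kappa\,(q_1,p_1)
\]
to the piece between the two selected children. We call this piece \emph{special}.

The changes of $w$ across the two selected children are $-\kappa(q_1,p_1)$ and
\[
\kappa\,(q_L,p_L)+\kappa\,(q_1,p_1)=\kappa\,(q_2,p_2).
\]
The change across each of the other two children is zero. The selected children have state $b|e_{n+1}$, and the first coordinate of each new vector has absolute value at most $B_L+q_1$. So the three properties hold at depth $n+1$.

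\emph{Step 2: the rotation function of the symmetry.} We define smooth functions $\sigma_n$ on $[-1,2]$. On $V_\pm$ and on the pieces of depth less than $n$, put $\sigma_n=k\rho-m$, where $(k,m)$ is the vector of the block. On a layer $L$ of depth $n$, let $\sigma_n$ go from $k^-\alpha_L-m^-$ to $k^+\alpha_L-m^+$ by a rescaled copy of $\chi$. These two values differ by $D_L$ in absolute value if $L$ is active. They are equal otherwise.

Fix a finite $j$ with $1\le j\le r$. Take $n$ so large that $n\ge j$ and $e_n+1\ge j$. For an active layer $L$ of depth $n$ we have $\nu(s_L)\ge j$, so \eqref{width} gives
\[
D_L\,\ell_L^{-j}\le\frac1{e_n+1}.
\]
Hence $|\sigma_n^{(j)}|\le c_j/(e_n+1)$ on every layer of depth $n$.

On a piece of depth $n$ that is not special, we have $|k|\le B_L$, and so $|k\rho^{(j)}|\le2^{-n}$ by \eqref{small}. On a special piece we have $|k|\le B_L+q_1$. There \eqref{profile}, \eqref{small} and (b) give
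\[
|k\rho^{(j)}|\le2^{-n}+2c_jD_L\,\ell_L^{-j}\le \eta_n,\qquad\text{where }\ \eta_n=2^{-n}+\frac{2c_j}{e_n+1}.
\]

The sequence $\eta_n$ decreases to zero. For $n'\ge n$, the functions $\sigma_{n'}$ and $\sigma_n$ agree outside the layers of depth $n$. Inside these layers, their $j$-th derivatives are both bounded by $\eta_n$. So $\sigma_n^{(j)}$ is uniformly Cauchy. Since $\sigma_n(0)=0$ for all $n$, the sequence $\sigma_n$ converges to a $C^r$ function $\sigma$.

\emph{Step 3: the symmetry.} On a block with vector $(k,m)$, we have $H_\sigma=H_\rho^k$. Define $g$ to be $f^k$ on this block, and to be $H_\sigma$ outside all the blocks. By \eqref{close} and Lemma \ref{glue}, we have $g\in\Diff^r(M)$.

The map $g$ commutes with $f$ on a dense set, and hence everywhere. It equals the identity on $V_-$ and equals $f$ on $V_+$. By the uniqueness in Lemma \ref{exponent}, it is not a power of $f$.
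\end{proof}

\subsection{Finishing the proof}
The complement of $\Triv^r(M)$ is the projection of the Borel set
\[
\{(f,g):\ fg=gf,\ \ g\ne f^k\text{ for all }k\in\Z\}\subset\Diff^r(M)\times\Diff^r(M).
\]
So $\Triv^r(M)$ is coanalytic. By Proposition \ref{continuous}, the map $T\mapsto f_T$ is continuous into $\Diff^\infty(M)$, and hence into $\Diff^r(M)$. By Propositions \ref{wellfounded} and \ref{illfounded}, the preimage of $\Triv^r(M)$ is the set of trees with no infinite branch. Theorem \ref{main} now follows from Theorem \ref{WF}. \qed

\section{Analysis near a sink and the proof of Theorem \ref{rigid}}\label{sinks}
Let $V$ be a block, and put $h=H_\rho|_V$. We define its \emph{core} $W$. If $V=\Sigma\times P$, then $W$ is the part of $V$ over the middle third of $P$. If $V=V_\pm$, then $W$ is obtained by removing $\Sigma\times(-\frac12,\frac32)$ from $V$.

The core is compact and connected, and $V\setminus\Int W$ is a union of collars. On $W$, the map $h$ generates a free action of a finite cyclic group. Let $q\ge1$ be the order of this group.

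\subsection{A Lyapunov function}
Choose a Morse function $u$ on the quotient $W/h$ with the following properties. It attains its maximum along the whole boundary, and near the boundary it is a function of $x$ without critical points. It has exactly one local minimum, and at least one critical point of index $1$. Such a function is obtained by cancelling superfluous minima and inserting a pair of critical points of indices $1$ and $2$; see \cite{Milnor}.

Take a chart $y$ at the minimum, with image a round ball in $\R^d$, in which $u=\mathrm{const}+|y|^2$. Split $\R^d$ into coordinate planes, together with one line if $d$ is odd. Let $A=-I+\Omega$, where $\Omega$ is skew-symmetric and rotates these planes at distinct positive speeds. Call a point of $\R^d$ \emph{generic} if its components in all the summands are non-zero.

Choose a smooth vector field $Y$ on $W/h$ such that:
\begin{itemize}
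\item $du(Y)<0$ away from the critical points of $u$;
\item the critical points are hyperbolic zeros of $Y$, with unstable dimension equal to the index;
\item $Y(y)=Ay$ in the chart at the minimum.
\end{itemize}
The orbits that pass through a generic point of the chart fill an open dense set. After perturbing $Y$ in a small flow box, we may therefore assume that an unstable separatrix of some critical point of index $1$ passes through a generic point $y_*$ of the chart.

Lift $u$ and $Y$ to $W$. Extend $u$ to $V$ as a function of $x$ that has no critical points on the collars and increases towards $\partial V$. Then $u\circ h=u$. Extend $Y$ smoothly so that $du(Y)<0$ on $\Int V\setminus W$, and so that $Y$ vanishes to infinite order along $\partial V$.

Let $\varphi_t$ be the flow of $Y$. For small $\varepsilon>0$, put
\[
f_0=h\circ\varphi_\varepsilon .
\]
This map is tangent to $h$ to infinite order along $\partial V$, and it tends to $h$ as $\varepsilon\to0$. It strictly decreases $u$ on $\Int V$, except at the critical points.

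The core is forward invariant. On the core, $f_0$ preserves $Y$ and $f_0^q=\varphi_{q\varepsilon}$. So the critical points are hyperbolic periodic points, and their unstable manifolds are those of the flow. There are no other periodic points, since $h$ is an irrational rotation on $\partial V$. The $q$ minima form a single attracting orbit $O_V$, whose rate is $d\varepsilon$.

Fix a minimum $o$, together with the lifted chart around it. In this chart, $f_0^q$ is the linear map
\[
F=\exp(q\varepsilon A),
\]
which is $e^{-q\varepsilon}$ times an orthogonal map. For small $\varepsilon$, its eigenvalues are distinct. Its centralizer $\mathcal G$ in $\mathrm{GL}_d(\R)$ is then a product of copies of $\mathbb C^*$, with one more factor $\R^*$ if $d$ is odd. The group $\mathcal G$ commutes with $A$, and it acts simply transitively on the generic points.

\subsection{A marker}
The quotient $\mathcal G/\langle F\rangle$ is a Lie group, so it has no small subgroups. Choose a neighborhood $\mathcal N$ of the identity in $\mathcal G$ whose image in this quotient contains no non-trivial subgroup. Let $U$ be a ball around $y_*$, in the chart at $o$, so small that:
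\begin{itemize}
\item every $N\in\mathcal G$ with $N(U)\cap U\neq\emptyset$ lies in $\mathcal N$;
\item the maximum of $u$ on $f_0(\overline U)$ is less than its minimum on $\overline U$.
\end{itemize}

Let $\psi$ be a diffeomorphism supported in $U$ and very $C^\infty$-close to the identity. We choose it to bend the separatrix through $y_*$, so that the image of this separatrix is not tangent to $Y$ at some point. Define
\[
f_V=\psi\circ f_0 .
\]
If $\psi$ is close enough to the identity, then $f_V$ still strictly decreases $u$ at all non-critical points of $\Int V$. It agrees with $f_0$ near the critical points and near $\partial V$. This proves part (1) of Theorem \ref{rigid}.

Every forward orbit of $f_V$ in $\Int V$ accumulates only on critical points, so it converges to a periodic orbit. The stable manifolds of the critical points other than minima have measure zero. Hence the basin of $O_V$ is dense in $V$.

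Let $\Gamma$ be the union of the one-dimensional unstable manifolds of $f_V$. Let $E$ be the set of non-critical points of $\Gamma$ at which $\Gamma$ is not tangent to $Y$. An orbit meets $U$ at most once, and $f_0$ preserves $Y$ on the core. Therefore
\[
E=\bigcup_{n\ge0}f_0^n(E_0),\qquad\text{where }E_0=E\cap U\ne\emptyset .
\]
If $q\nmid n$, then $f_0^n(E_0)$ lies in the chart at another minimum. So, in a small neighborhood of $o$, the set $E$ coincides with
\[
\widehat E=\bigcup_{n\in\Z}F^n(E_0)\subset\R^d .
\]

\begin{lem}\label{marker}
If $N\in\mathcal G$ and $N(\widehat E)=\widehat E$, then $N$ is a power of $F$.
\end{lem}
\begin{proof}
Such elements form a subgroup $\mathcal S$ that contains $F$. Fix $y\in E_0$. For each $N\in\mathcal S$, there is $n\in\Z$ with $F^{-n}Ny\in E_0\subset U$. Then $F^{-n}N\in\mathcal N$. So the group $\mathcal S/\langle F\rangle$ lies in the image of $\mathcal N$, and it is trivial.
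\end{proof}

\subsection{Commuting maps}
\begin{proof}[Proof of Theorem \ref{rigid}(2)]
Let $f$ extend $f_V$, and let $g\in Z^1(f)$ preserve $O_V$. After composing $g$ with a power of $f$, we may assume that $g(o)=o$. Near $o$ we have $f^q=F$. Hence $N=Dg(o)$ lies in $\mathcal G$. For $y$ near $o$ and $n\to\infty$,
\[
g(y)=F^{-n}g(F^ny)=F^{-n}\big(NF^ny+o(e^{-nq\varepsilon})\big)=Ny+o(1),
\]
because $\|F^{-n}\|=e^{nq\varepsilon}$. So $g=N$ near $o$. In particular, $g$ preserves $Y$ near $o$.

The map $g$ preserves the basin of $O_V$. It permutes the one-dimensional unstable manifolds of hyperbolic periodic points of $f$ that meet this basin, and its derivative preserves their tangent lines. These unstable manifolds are contained in $\Gamma$, because $V$ is closed and invariant. Thus $N$ preserves the germ of $\widehat E$ at $o$. Since $N$ commutes with $F$, and $\widehat E$ is $F$-invariant, we get $N(\widehat E)=\widehat E$.

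By Lemma \ref{marker}, we have $g=f^{qn}$ near $o$ for some $n\in\Z$. Since $g$ commutes with $f$, this equality holds on the whole basin of $O_V$. The basin is dense in $V$, so it holds on $V$.
\end{proof}

\end{document}
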